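\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Universal splitting of Binder cumulants:\\ The largest Fortuin-Kasteleyn cluster in long Ising systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the behavior at large aspect ratio of the Binder cumulants of the magnetization and of the largest Fortuin-Kasteleyn cluster in Ising ferromagnets. The cross-section, dimension and temperature are arbitrary, and the length is measured in units of the distance at which a domain wall has bounded free energy. We prove that the limiting cumulants tend to $0$ and $2/3$, respectively, and that the aspect-ratio exponents of the two amplitudes are $1/2$ and $1$. For critical $L\times rL$ square lattices with free or periodic boundary conditions, we further prove a Gumbel law for the largest cluster, with an error that is polynomially small in $r$ uniformly in $L$. Its cumulant then behaves as $2/3-2\pi^2/(9\ln^2r)$ and its amplitude as $\ln r/r$. These laws replace the non-trivial limiting cumulant and the exponent $0.816$ previously inferred from simulations.
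\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Besides its critical exponents, a universality class has characteristic dimensionless ratios. The most widely used is the Binder cumulant~\cite{Binder} of an observable $Q$,
\begin{equation}
U_Q=1-\frac{\av{Q^4}}{3\av{Q^2}^2}=\frac23-\frac{\Var(Q^2)}{3\av{Q^2}^2}.
\label{eq:U}
\end{equation}
For the magnetization $M$ of the square Ising model, its critical value depends on the boundary conditions and on the aspect ratio $r$~\cite{KB,Selke}. Conformal invariance and transfer-matrix calculations give $U_M\propto1/r$ for long strips~\cite{BD,KB}.

Malakis, Fytas and G\"ulpinar~\cite{MFG} extended this study to the size $S$ of the largest Fortuin-Kasteleyn (FK) cluster. Their simulations, for $r\le100$, showed that $U_S>U_M$ and that the two cumulants split as $r$ grows. Power-law extrapolation led them to the limits $U_S\to0.626(4)$ for periodic and $0.643(10)$ for free boundary conditions. Using the superscaling ansatz of Watanabe \emph{et al.}~\cite{Wat}, which is criticized for percolation in Ref.~\cite{PM}, they fitted the amplitudes of $\av{|M|}$ and $\av S$ per site to $r^{-z}$. They found $z=0.50(2)$ and $z=0.816(14)$, respectively, and asked what happens on other lattices and in higher dimensions.

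Several related facts are known. Away from criticality, Gumbel laws for the largest cluster were predicted by Bazant~\cite{Baz} and proved in Refs.~\cite{HR,HK}. They concern a fixed model and give no uniformity when the cluster scale diverges, as it does here. For independent percolation on any graph, Hutchcroft~\cite{Hut} proved that the largest cluster is tight on the scale of its median. His proof uses the van den Berg-Kesten inequality, which is not available for FK clusters.

In this paper we prove that the splitting occurs for every cross-section and temperature, and that $U_S$ always tends to $2/3$ (Theorem~\ref{th:1}). The proof combines the Griffiths-Hurst-Sherman (GHS) inequality with an exploration martingale. For the lattices of Ref.~\cite{MFG} we also find the asymptotic law of $S$ (Theorem~\ref{th:2}). That proof follows the renewal strategy of Ornstein-Zernike theory~\cite{CIV}, which D'Alimonte and Manolescu~\cite{DM} made uniform in the scale for the two-point function. From Camia, Garban and Newman~\cite{CGN} we borrow the use of GHS for exponential moments, and the idea of bounding a characteristic function at a length scale matched to the frequency.

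Section~\ref{sec:2} defines the model and lists the tools. Section~\ref{sec:3} states, discusses and proves the results, and Sec.~\ref{sec:4} concludes.

\section{Model and Technical Details}
\label{sec:2}

\subsection{FK clusters}

Consider the zero-field Ising model on a finite graph with couplings $J_e\in[0,\infty)$, which include the inverse temperature. Its FK measure has edge parameters $1-e^{-2J_e}$ and cluster weight $2$. The spins are recovered by giving the clusters $\cC$ independent signs. We write $M=\sum_v\sigma_v$, $S=\max|\cC|$, and $\cC_v$ for the cluster of $v$.

Let $\phi_H^A$ be the FK measure on a subgraph $H$ with the vertex set $A$ wired. It corresponds to plus spins on $A$, and $\av{\sigma_v}_H^A=\phi_H^A(v\lr A)$. We use the FKG inequality, the domain Markov property, and monotonicity in $H$ and $A$ throughout~\cite{Grim}.

To \emph{explore} from $A$ is to reveal, one at a time, edges leaving the current set, which is initially $A$. If the edge is open, its other endpoint joins the set. At each time the unrevealed edges again have a law of the form $\phi_{H'}^{A'}$.

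Under a measure without wiring, let $\mathcal N$ count the clusters that belong to some family of connected subgraphs. Let $p$ be the probability that some member of the family is open. Then
\begin{equation}
\Pp(\mathcal N\ge j+1)\le p\,\Pp(\mathcal N\ge j).
\label{eq:dist}
\end{equation}
Indeed, after revealing whole clusters until $j$ members are found, we are left with the free measure on a subgraph.

The GHS inequality~\cite{GHS} says that spin covariances decrease as nonnegative fields increase. Hence
\begin{equation}
\av{\sigma_y;\sigma_z}_H^A\le\av{\sigma_y\sigma_z}_{H\setminus A}\quad(y,z\notin A),\qquad
\av{\sigma_y}_H^{A\cup B}\le\av{\sigma_y}_H^A+\av{\sigma_y}_H^B.
\label{eq:ghs}
\end{equation}
Let $X$ count the vertices of a set $V$ that are connected to $A$, and let $\chi_V=\sum_{y,z\in V}\av{\sigma_y\sigma_z}$ in zero field. Under $\phi^A$,
\begin{equation}
\Var X\le\chi_V,\qquad \E\, e^{h(X-\E X)}\le e^{h^2\chi_V/2}\quad(h\ge0).
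\label{eq:sub}
\end{equation}
GHS gives these bounds for $\sum_{v\in V}\sigma_v$, and $X$ is the conditional mean of that sum given the edges. Without wiring, the same bound reads
\begin{equation}
\E\prod_{\cC}\cosh(h|\cC\cap V|)\le e^{h^2\chi_V/2}.
\label{eq:cosh}
\end{equation}

\subsection{Tubes}

A \emph{tube} is the product of a finite graph $G$ with a path (free ends) or a cycle (periodic ends) of $n$ vertices. The couplings are invariant along the axis. The copies of $G$ are called layers.

Fix $\epsilon\in(0,1)$. We call an integer $\Lambda\ge1$ a \emph{domain-wall length} if
\begin{equation}
Z^{+-}/Z^{++}\ge\epsilon .
\label{eq:Lambda}
\end{equation}
Here $Z^{+\pm}$ are the partition functions of a \emph{slab} of $\Lambda+1$ layers with fixed spins on its end layers. The ratio is the probability that the slab is not crossed by an open path when its ends are wired. It tends to $1$ with $\Lambda$, so every tube has a domain-wall length. We use $x=n/\Lambda$ as the aspect ratio.

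Whatever the edges outside a slab, it is crossed with probability at most $1-\epsilon$. Thus $k$ consecutive slabs are all crossed with probability at most $(1-\epsilon)^k$.

For an interval $I$ of layers, let $I^+$ be $I$ extended by $\Lambda$ layers on both sides. If $F\ge0$ is an increasing function of the edges in $I$, then for any boundary condition on $I^+$,
\begin{equation}
\E F\le\epsilon^{-2}\,\E^{\rm free}_{I^+}F.
\label{eq:comp}
\end{equation}
To see this, wire the ends of $I^+$. Given the edges in $I$, neither added slab is crossed with probability at least $\epsilon^2$. On that event, exploring from the ends leaves a free measure on a subgraph containing $I$. Near a free end of the tube, we apply upper bounds of this kind after lengthening the tube.

\subsection{Critical square lattices}

The systems of Ref.~\cite{MFG} are critical tubes with $n=rL$. For free boundary conditions (FBC), $G$ is a path of $L$ vertices and the ends are free. For periodic boundary conditions (PBC), $G$ is a cycle and the ends are periodic. We call the layers columns, put $m=L^{15/8}$, and write $\phi$ for the FK measure on $G\times\mathbb Z$. A \emph{transversal} is a path from the bottom row to the top row (FBC) or a circuit around the cylinder (PBC).

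We use two published estimates~\cite{DHN,CGN1}:
\begin{itemize}
\item[(i)] Rectangles of bounded aspect ratio have crossing probabilities bounded away from $0$ and $1$, uniformly in their size and boundary conditions.
\item[(ii)] The center of a wired box of radius $\ell$ is connected to the boundary with probability of order $\ell^{-1/8}$.
\end{itemize}
By (i) and FKG, open and dual transversals and annulus circuits have probabilities bounded below. In particular, $\Lambda=L$ satisfies Eq.~\eqref{eq:Lambda} with an absolute $\epsilon$, so that $x=r$. Also,
\[
\av{\sigma_y\sigma_z}\le C\min(1+|y-z|,L)^{-1/4}e^{-c|y-z|/L}.
\]
Hence $\chi_V\le Ckm^2$ for $V$ within $kL$ columns, and $\chi_V\le C\ell^{15/4}$ for $V$ within a box of side $\ell\le L$.

We also use two standard mixing consequences of (i):
\begin{itemize}
\item[(iii)] Events on opposite sides of a band of $L$ columns satisfy $\phi(E\cap E')\asymp\phi(E)\phi(E')$.
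\item[(iv)] Under any boundary condition at distance $kL$ from an interval of columns, the law in that interval is within $Ce^{-ck}$ of $\phi$ in total variation.
\end{itemize}
Both follow from the monotone coupling with the wired measure. The two configurations can be made to agree beyond a dual transversal of the larger one, or beyond an open transversal of the smaller one.

The symbols $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants. For general tubes they depend only on $\epsilon$. For critical square lattices they do not depend on $L$ or $r$.

\section{Rigorous Results and Discussion}
\label{sec:3}

\subsection{Main results}

Let $b=\av{S^2}^{1/2}$ and $b_M=\av{M^2}^{1/2}\ge b$ be evaluated in the reference tube with $5\Lambda$ layers and free ends.

\begin{theorem}
\label{th:1}
Every tube with free or periodic ends and $x\ge5$ satisfies
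\begin{gather}
0\le U_M\le\frac Cx,\qquad 0\le\frac23-U_S\le\frac{Cb}{\av S},
\label{eq:t1a}\\
\av{|M|}\asymp b_M\sqrt x,\qquad cb\le\av S\le Cb\ln^2x .
\label{eq:t1b}
\end{gather}
Moreover, take any sequence of cross-sections and couplings, indexed by $L$, with domain-wall lengths $\Lambda_L$ for a common $\epsilon$. Suppose that $U_S^*(x)=\lim_{L\to\infty}U_S$, taken at $n=\lfloor x\Lambda_L\rfloor$, exists for an unbounded set of $x$. Then, along that set,
\begin{equation}
\lim_{x\to\infty}U_S^*(x)=\frac23 .
\label{eq:limit}
\end{equation}
\end{theorem}

The limits $U^*_S(x)$ always exist along a subsequence for all integers $x\ge5$. Dividing Eq.~\eqref{eq:t1b} by the volume gives the exponents $z=1/2$ for $|M|$ and $z=1$ for $S$.

In this generality the order of limits matters. For a single chain with $J\to0$ and $nJ$ fixed, $S$ remains random on $\{1,2\}$. For critical square lattices the order does not matter, by the next result. Let $\Gamma$ have the Gumbel law $\Pp(\Gamma\le t)=\exp(-e^{-t})$, whose mean is Euler's constant $\gamma_E$.

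\begin{theorem}
\label{th:2}
For the critical square lattice with FBC or PBC and $L\ge100$, there are numbers $\theta\asymp1/m$ and $\kappa\asymp1$, independent of $r$, such that for all $r\ge5$,
\begin{equation}
\sup_{s\in\mathbb Z}\big|\Pp(S\le s)-\exp(-\kappa re^{-\theta s})\big|\le Cr^{-c}.
\label{eq:gumbel}
\end{equation}
With $\mu=\ln(\kappa r)+\gamma_E$, we have $\theta\av S=\mu+O(r^{-c}+m^{-1})$ and
\begin{equation}
U_S=\frac23-\frac{\frac23\pi^2\mu^2+8\zeta(3)\mu+\frac{11}{90}\pi^4}{3(\mu^2+\pi^2/6)^2}
+O\Big(r^{-c}+\frac1{m\ln^2r}\Big).
\label{eq:US}
\end{equation}
\end{theorem}

Consequently $U_S>U_M$ for all $L\ge100$ once $r$ exceeds an absolute constant. In the limit $L\to\infty$, along a subsequence on which $\theta m$ and $\kappa$ converge, the large-$r$ laws are
\begin{equation}
\frac23-U_S^*\sim\frac{2\pi^2}{9\ln^2r},\qquad
A_S\equiv\lim_{L\to\infty}\frac{L^{1/8}\av S}{rL^2}=\frac{\ln(\kappa r)+\gamma_E+O(r^{-c})}{\theta m\,r}.
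\label{eq:asym}
\end{equation}
Equation~\eqref{eq:US} determines the cumulant to all orders in $1/\ln r$. To that accuracy, the FBC and PBC curves differ only by a shift of $\ln r$.

The logarithmic approach explains why a power-law extrapolation from $r\le100$ falls short of $2/3$. The published amplitudes are consistent with Eq.~\eqref{eq:asym}. For FBC and $r=16,25,36,50,64,100$, Table II of Ref.~\cite{MFG} gives $rA_S=2.136$, $2.413$, $2.635$, $2.835$, $2.982$, $3.250$. Each value is within $0.005$ of $0.609\ln r+0.450$.

The ordering $U_S\ge U_M$ is not a general correlation inequality. For two spins with $a=\tanh J$,
\[
U_S-U_M=\frac{(1-a)(1-3a)}{3(1+a)(1+3a)^2},
\]
which is negative for $1/3<a<1$.

\subsection{Concentration of the largest cluster}

For a vertex set $W$ of any finite graph, put $S_W=\max|\cC\cap W|$ and $b_W=\av{S_W^2}^{1/2}$. Under $\phi_H^A$, let $X_W$ count the vertices of $W\setminus A$ connected to $A$.

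\begin{lemma}
\label{l:var}
For all $H$, $A$ and $W$, we have $\Var X_W\le5b_W\,\E X_W$.
\end{lemma}

\emph{Proof.} Write $X=X_W$. Couple $\omega\sim\phi_H^A$ with a smaller configuration $\omega^0\sim\phi_{H\setminus A}$. For $y,z\notin A$, Eq.~\eqref{eq:ghs} gives
\begin{align*}
\Cov(1_{y\lr A},1_{z\lr A})&=\av{\sigma_y;\sigma_z}_H^A-\phi_H^A(y\lr z,\ y\not\lr A)\\
&\le\Pp(y\lr z\text{ in }\omega^0,\ y\lr A\text{ in }\omega).
\end{align*}
Summing, we get $\Var X\le\E[X\,S_W(\omega^0)]\le b_W(\E X+\sqrt{\Var X})$. Therefore
\begin{equation}
\Var X\le2b_W\E X+b_W^2 .
\label{eq:crude}
\end{equation}
This suffices if $\E X\ge b_W$.

Otherwise explore from $A$, and let $Y_j$ be the conditional mean of $X$ after $j$ steps. By the second inequality in Eq.~\eqref{eq:ghs}, finding an open edge to a new vertex $v$ raises $Y$ by at most $\av{|\cC_v\cap W|}\le b_W$. Let $\tau$ be the first time at which $Y\ge b_W$ or the exploration ends. Then $0\le Y_\tau\le2b_W$, so $\Var Y_\tau\le2b_W\E X$. At time $\tau$, the conditional variance of $X$ is zero if the exploration has ended, and otherwise at most $3b_WY_\tau$ by Eq.~\eqref{eq:crude}. Adding the two contributions proves the lemma. \eop

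Write $X$ for $X_W$ when $W$ is the whole graph. Call a number $D$ \emph{admissible} if $\av{|\cC_v|}\le D$ for all $v$, and $\Var X\le D\,\E X$ for all $H$ and $A$.

\begin{lemma}
\label{l:conc}
If $D$ is admissible, there is an integer $t_0\ge1$ such that, with absolute constants,
\begin{equation}
\Pp\big(|\sqrt{S/D}-t_0|\ge j\big)\le C2^{-j},\qquad
\av{|\cC_v|^3}\le CD^2\av{|\cC_v|}.
\label{eq:conc}
\end{equation}
\end{lemma}

\emph{Proof.} Explore from $v$ and let $Y$ be the conditional mean of $|\cC_v|$. Its initial value and its upward jumps are at most $D$. At every time, the conditional variance of its final value is at most $DY$.

For an integer $t\ge1$, let $p_v(t)$ be the probability that $Y$ reaches $Dt^2$. When it first does so, $Y\le D(t^2+1)\le2Dt^2$. By Kolmogorov's inequality, with conditional probability at least $1/2$ it then moves by less than $2Dt$. In that case it stays strictly between $Dt(t-2)$ and $D(t+1)^2$. In particular,
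\[
p_v(t+1)\le p_v(t)/2 .
\]
Doob's inequality gives $p_v(1)\le\av{|\cC_v|}/D$, and the third-moment bound follows.

Put $F(t)=\sum_vp_v(t)/(Dt^2)$, so that $F(t+1)\le F(t)/2$. Counting the vertices in large clusters gives $\Pp(S\ge Dt^2)\le F(t)$. Conversely, the mean number of clusters larger than $Dt(t-2)$ is at least
\[
\frac{\sum_vp_v(t)}{2D(t+1)^2}\ge\frac{F(t)}8 .
\]
By Eq.~\eqref{eq:dist}, this implies $\Pp(S\le Dt(t-2))\le8/F(t)$. Now take for $t_0$ the first $t$ with $F(t)\le1$. \eop

With $s_0=Dt_0^2$, Lemma~\ref{l:conc} implies
\begin{equation}
\|S-s_0\|_p\le C_p\sqrt{Ds_0},\qquad s_0\le C(\av S+D).
\label{eq:Lp}
\end{equation}
By Lemma~\ref{l:var}, $D=5\|S\|_2$ is always admissible. So on every graph $\|S\|_p\le C_p\|S\|_2$, and H\"older's inequality gives $\av S\ge c\|S\|_2$. In a tube there is an admissible value that does not grow with the length.

\begin{lemma}
\label{l:tube}
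In a tube with $x\ge5$, the value $D=Cb$ is admissible.
\end{lemma}

\emph{Proof.} Divide the tube into blocks $W$ of $\Lambda$ layers, the last one possibly shorter. Let $R_W$ count the vertices of $W$ connected to an end layer of $W^+$.

In the free measure on $W^{++}$ we have $R_W\le\mathcal NS$, where $\mathcal N$ counts the clusters crossing one of the two slabs adjacent to $W$. Equation~\eqref{eq:dist} gives $\Pp(\mathcal N\ge j)\le(1-\epsilon^2)^j$. By Eq.~\eqref{eq:comp} and the moment comparison above,
\begin{equation}
\|R_W\|_p\le C_pb
\label{eq:RW}
\end{equation}
under any boundary condition on $W^{++}$. Furthermore, $S_W$ is at most $R_W$ plus the largest cluster of the configuration restricted to $W^+$. Hence $b_W\le Cb$.

Let $\Pi$ consist of one or two layers at distance at least $d\ge3\Lambda$ from $W$, and put $\delta(z)=\av{\sigma_z}^\Pi$. A connection from $W$ to $\Pi$ must cross the intervening slabs outside $W^{++}$. Conditioning on those slabs and using Eq.~\eqref{eq:RW}, we obtain
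\begin{equation}
\sum_{z\in W}\delta(z)\le Cb\,e^{-cd/\Lambda}.
\label{eq:delta}
\end{equation}
Taking for $\Pi$ the layer of $v$ and summing over blocks gives $\av{|\cC_v|}\le Cb$.

Now fix $H$ and $A$, and put $f(y)=\av{\sigma_y}_H^A$. We claim that, if $\Pi$ separates two vertices $y,z\notin A\cup\Pi$, then
\begin{equation}
\Cov(1_{y\lr A},1_{z\lr A})\le f(y)\delta(z)+f(z)\delta(y).
\label{eq:far}
\end{equation}
Explore from $A$ in rounds. In odd rounds use only edges on the side of $y$ or inside $\Pi$, and in even rounds use only the other edges. Continue each round until no permitted edge leaves the current set. Then $y$ can join only in an odd round, and $z$ only in an even one.

After the first round, every unrevealed edge leaving the set starts in $A\cup\Pi$. After any later round, every such edge starts in $\Pi$. If $y$ joins first, then at the end of that round the conditional probability that $z$ joins is at most $\av{\sigma_z}_H^{A\cup\Pi}\le f(z)+\delta(z)$. If $z$ joins first, the conditional probability that $y$ joins is at most $\delta(y)$. This proves Eq.~\eqref{eq:far}.

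For blocks $W,W'$ at distance $d\ge7\Lambda$, place $\Pi$ midway between them, on both arcs if the ends are periodic. Equations~\eqref{eq:delta} and~\eqref{eq:far} give
\[
\Cov(X_W,X_{W'})\le Cb\,e^{-cd/\Lambda}(\E X_W+\E X_{W'}).
\]
For closer or equal blocks, the same bound follows from Lemma~\ref{l:var}. Summing over all pairs gives $\Var X\le Cb\,\E X$. \eop

\subsection{Proof of Theorem~\ref{th:1}}

\emph{Cumulants.} The tube contains the reference tube, so $\av S\ge c\|S\|_2\ge cb$. Equation~\eqref{eq:Lp} with $D=Cb$ gives
\[
\Var(S^2)\le\|S-s_0\|_4^2\,\|S+s_0\|_4^2\le Cb\av S^3,
\]
which is the bound on $U_S$.

Lebowitz's inequality~\cite{Leb} gives $U_M\ge0$. Averaging over the cluster signs and using Eq.~\eqref{eq:conc}, we find
\[
\av{M^4}=3\Big\langle\Big(\sum|\cC|^2\Big)^2\Big\rangle-2\sum_v\av{|\cC_v|^3}\ge3\av{M^2}^2-Cb^2\av{M^2}.
\]
Cutting the tube into reference tubes gives $\av{M^2}\ge\lfloor x/5\rfloor b_M^2$. Hence $U_M\le C/x$.

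\emph{Amplitudes.} Consider first the clusters that meet some block $W$ without reaching the ends of $W^+$. By Eq.~\eqref{eq:comp}, they contribute at most $Cxb_M^2$ to $\av{M^2}=\av{\sum|\cC|^2}$. The other clusters contribute at most $\sum_{W,W'}\av{R_WR_{W'}1_{W\lr W'}}\le Cxb^2$, by Eq.~\eqref{eq:RW} and H\"older's inequality. Thus $\av{M^2}\asymp xb_M^2$. Since $\av{M^4}\le3\av{M^2}^2$, we also have $\av{|M|}\asymp\av{M^2}^{1/2}$.

Let $1\le k\le x-4$. A cluster either crosses $k$ consecutive slabs or lies in an interval of $(k+2)\Lambda$ layers, in both cases starting at the first layer of a block. By Eq.~\eqref{eq:comp},
\begin{equation}
\Pp(S>s)\le Cx\big[e^{-ck}+\Pp^{\rm free}_{(k+4)\Lambda}(S>s)\big].
\label{eq:window}
\end{equation}
In the shorter tube, $\av S\le\sum_Wb_W\le Ckb$. Lemma~\ref{l:conc} therefore bounds the last probability by $C2^{-k}$ when $s=Cbk^2$. For large $x$, take $k=\lceil C\ln x\rceil$. The median of $S$ is then at most $Cb\ln^2x$, and Lemma~\ref{l:conc} gives
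\begin{equation}
\|S\|_p\le C_pb\ln^2x .
\label{eq:polylog}
\end{equation}
For bounded $x$ this follows directly from $b_W\le Cb$.

\emph{The limit.} Pass to a subsequence in $L$ along which $\av S/b$, for free ends and $n=j\Lambda_L$, converges to a limit $\alpha(j)$ for every integer $j\ge5$. The function $\alpha$ is positive and nondecreasing. For either type of ends, monotonicity gives $\liminf_L\av S/b\ge\alpha(\lfloor x\rfloor)$. If $\alpha$ is unbounded, Eq.~\eqref{eq:limit} follows from Eq.~\eqref{eq:t1a}.

Suppose instead that $\alpha_\infty=\sup\alpha<\infty$, and fix $\eta>0$. For every $j$,
\[
\Pp^{\rm free}_{j\Lambda_L}\big(S>(\alpha_\infty+\eta)b\big)\to0\qquad(L\to\infty).
\]
Otherwise this probability would exceed some $q>0$ along a subsequence. Cutting a longer tube into $i$ independent pieces would then give $\alpha(ij)\ge[1-(1-q)^i](\alpha_\infty+\eta)$, which exceeds $\alpha_\infty$ for large $i$.

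Equation~\eqref{eq:window} with $k=\lfloor x\rfloor-4$ now gives $\limsup_L\Pp(S/b>\alpha_\infty+\eta)\le Cxe^{-cx}$. Together with Eq.~\eqref{eq:polylog} for $p=8$, this shows that $(S/b-\alpha_\infty)_+$ tends to zero in fourth mean as $L\to\infty$ and then $x\to\infty$. The negative part is bounded, and its mean tends to zero because $\alpha(\lfloor x\rfloor)\to\alpha_\infty$. Thus $S/b\to\alpha_\infty>0$ in fourth mean, and Eq.~\eqref{eq:limit} holds in this case too. \eop

\subsection{Cluster sizes in a critical strip}

Under $\phi$, let $N(s)$ be the mean number of clusters with more than $s$ vertices whose leftmost column lies among $L$ given consecutive columns.

\begin{lemma}
\label{l:tail}
There are $\theta\asymp1/m$ and $\kappa\asymp1$ such that, for integers $s\ge m$,
\[
N(s)=\kappa e^{-\theta s}\big[1+O(e^{-cs/m})\big].
\]
\end{lemma}

\emph{Proof.} We cut clusters at open transversals and locate the dominant pole of their generating function.

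\emph{Step 1: Markers.} Cell $j$ consists of the columns in $((4j-2)L,(4j+2)L]$, and its center is column $4jL$. Station $j$ consists of the columns within distance $L$ of that center. A station is \emph{good} if it contains an open transversal strictly on each side of the center, and the two are connected within the station. This event is increasing. It has probability at least some $c_0\in(0,1)$, whatever the edges outside the station.

The \emph{marker} $\xi$ of a good station consists of the two transversals $\gamma^-,\gamma^+$ closest to the center, together with the configuration between them. It is determined by the edges on and between these curves. Given the marker, the two sides are independent and are wired along $\gamma^\pm$. A cluster that crosses a good station contains both curves.

Let $w^0$ count the vertices on or between the curves that are connected to them. Let $w^\pm$ be the integer part of the conditional mean number of vertices of the cell that lie beyond $\gamma^\pm$ and are connected to it. Put
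\[
w=w^-+w^0+w^+,\qquad \nu_h(\xi)=\phi(\xi)e^{hw(\xi)}.
\]
Jensen's inequality and Eq.~\eqref{eq:cosh} give $\sum_\xi\nu_h(\xi)\asymp1$ for bounded $hm\ge0$.

\emph{Step 2: Stretches without markers.} Let $H_k$ be the event that the centers of cells $0$ and $k+1$ are connected. Let $Y_k$ count the vertices of cells $1,\dots,k$ connected to either of these centers. Define
\[
Z_k(h)=\phi[e^{hY_k};H_k],\qquad h_0=\sup\{h\ge0:\ c_0Z_k(h)\le1\text{ for all }k\ge1\}.
\]
By (i), (ii), FKG and Jensen's inequality, $Z_1(h)\ge ce^{chm}$. Hence $h_0m\le C$. Wiring the two centers and using Eq.~\eqref{eq:sub} gives $Z_k(h_0+1/m)\le e^{Ck}$. By log-convexity, $Z_k(h_0+2\eta/m)\le Ce^{C\eta k}$ for $0<\eta\le1/2$.

Put $h_1=h_0+\eta/m$. For $k\ge4$, let $Y,H$ denote $Y_{k-3},H_{k-3}$ shifted by one cell to the right. Let $\mathcal B$ be the event that none of the stations $1,\dots,k-1$ is good. Let $A$ be a possibly empty subset of stations $0$ and $k$. Let $R$ be any variable for which $\phi^A[e^{hR}]$ is uniformly bounded whenever $hm\ge0$ is bounded. We claim that, for a small absolute $\eta$,
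\begin{equation}
\phi^A[e^{h(R+Y)};H\cap\mathcal B]\le Ce^{-ck}\qquad(0\le h\le h_1).
\label{eq:gap}
\end{equation}
Apply H\"older's inequality with exponent $p=1+\eta/(mh_1)$ to remove $R$ at bounded cost. Since $e^{phY}1_H$ is increasing and $\mathcal B$ is decreasing, FKG and Eq.~\eqref{eq:comp} give
\[
\phi^A[e^{phY};H\cap\mathcal B]\le CZ_{k-3}(ph)(1-c_0)^{k-1}\le Ce^{C\eta k}(1-c_0)^k .
\]
This proves the claim, and we fix such an $\eta$.

\emph{Step 3: The transfer matrix.} Given markers $\xi$ at station $0$ and $\xi'$ at station $k$, let $A=\gamma^+(\xi)\cup\gamma^-(\xi')$. Let $\mathcal L$ be the event that these two curves are connected. Let $T$ be the number of vertices strictly between them that are connected to $A$, minus $w^+(\xi)+w^-(\xi')$. Identifying markers up to translation, define the finite matrix
\[
K_h(\xi,\xi')=\sum_{k\ge1}\phi\big[e^{h(T+w(\xi'))};\ \text{the next marker is $\xi'$ at station $k$},\ \mathcal L\ \big|\ \xi\big].
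\]
Given both markers, the two curves are wired separately. On $\mathcal L$, this measure equals $\phi^A$ times a constant in $[1/2,1]$. By (iii), the conditional probability of finding $\xi'$ at station $k$ is of order $\phi(\xi')$.

By Eq.~\eqref{eq:ghs} and (ii), wiring the second curve raises the connection probability of a vertex of cell $0$ by at most $CL^{-1/8}$. The same holds for cell $k$. Let $R$ be the number of vertices counted by $T$ in cells $0,1,k-1,k$, minus $w^+(\xi)+w^-(\xi')$. Then $R$ has mean $O(m)$ under $\phi^A$, and Eq.~\eqref{eq:sub} controls its variance and exponential moments.

For $k\le3$ we have $T=R$. For $k\ge4$ we have $T\le R+Y$, and Eq.~\eqref{eq:gap} applies. For $k=1$, Chebyshev's inequality and (i) give $\phi^A(\mathcal L,\ T\ge-Cm)\ge c$. Altogether,
\begin{equation}
K_h(\xi,\xi')\asymp\nu_h(\xi')\qquad(0\le h\le h_1).
\label{eq:K}
\end{equation}

Let $X^+$ count the vertices to the right of $\gamma^+$ that are connected to it, and put
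\[
f_h^+(\xi)=\phi\big[e^{h(X^+-w^+)};\ \xi\text{ is connected to no later marker}\ \big|\ \xi\big].
\]
Define $f_h^-$ symmetrically. Then $f_h^\pm\asymp1$ for $0\le h\le h_1$. For the upper bound, sum over the cell $k$ in which the cluster ends and argue as above with $A=\gamma^+$. For the lower bound, require a dual transversal between stations $0$ and $1$ and use Chebyshev's inequality.

Let $n(s)$ be the mean number of clusters of size $s$ whose first marker is at station $0$. The terms $w^\pm$ cancel along a cluster, so the Markov property gives
\begin{equation}
\mathcal G(h)\equiv\sum_sn(s)e^{hs}=\sum_\xi\nu_h(\xi)f_h^-(\xi)\sum_{j\ge0}(K_h^jf_h^+)(\xi).
\label{eq:G}
\end{equation}
The quantities $\nu_h$, $f_h^\pm$ and $K_h$ are analytic and $2\pi i$-periodic for $0<\operatorname{Re}h<h_1$. Matrix norms below are maximal absolute row sums.

\emph{Step 4: The pole.} For real $h$, the spectral radius $\rho(h)$ of $K_h$ is continuous and log-convex. A dual transversal between stations $0$ and $1$ prevents $\mathcal L$, so $\rho(0)\le1-c$.

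If $h_0<h\le h_1$, choose $k$ with $c_0Z_k(h)>1$. Concatenate $j$ translates of $H_k$, and require the $j+1$ stations at their ends to be good. All vertices counted by the translates of $Y_k$ then lie in one cluster, between its markers at the two extreme stations. By FKG,
\[
\sum_{i\ge0}\sum_\xi\nu_h(\xi)(K_h^i1)(\xi)\ge c_0\,[c_0Z_k(h)]^j\qquad\text{for every }j.
\]
Hence $\rho(h)\ge1$. It follows that $\rho(\theta)=1$ for some $\theta\in(0,h_0]$. Log-convexity gives $1\le(1-c)^{1-\theta/h_1}C^{\theta/h_1}$, so $\theta\asymp1/m$.

By Eq.~\eqref{eq:K}, the Perron vector $\psi$ of $K_\theta$ can be normalized so that $\psi\asymp1$. Put
\[
P_y(\xi,\xi')=K_{\theta+y/m}(\xi,\xi')\,\psi(\xi')/\psi(\xi).
\]
The matrix $P_0$ is stochastic, and each row dominates $c\nu_\theta$. Its powers therefore converge exponentially in norm, uniformly in $L$, to the stationary projection $\mathcal P$.

The family $P_y$ is analytic and uniformly bounded for $|\operatorname{Re}y|\le c$. By analytic perturbation theory~\cite{Kato}, in a disc of fixed radius it has a simple analytic eigenvalue $\lambda(y)$ with $\lambda(0)=1$, and the rest of $(1-P_y)^{-1}$ is uniformly bounded. Convexity of $\ln\rho$, with $\rho(0)\le1-c$ and $\theta m\le C$, gives $\lambda'(0)\asymp1$. Thus, for an absolute $\delta>0$,
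\begin{equation}
(1-P_y)^{-1}=-\frac{\mathcal P}{\lambda'(0)\,y}+O(1)\qquad(0<|y|\le2\delta).
\label{eq:pole}
\end{equation}

\emph{Step 5: Absence of other poles.} We show that
\begin{equation}
|K_{\theta+it}(\xi,\xi')|\le(1-c)K_\theta(\xi,\xi')\qquad(\delta/m\le|t|\le\pi).
\label{eq:cramer}
\end{equation}
By Step 3, it suffices to prove for the term $k=1$ that
\begin{equation}
\phi^A[e^{\theta T};\mathcal L]-\big|\phi^A[e^{(\theta+it)T};\mathcal L]\big|\ge c .
\label{eq:loss}
\end{equation}

Take an integer $1\le\ell\le L/100$. Let $Q$ be the part of the strip within sup-distance $10\ell$ of a rightmost vertex of $\gamma^+(\xi)$. In the right half of $Q$, place concentric boxes $B_\ell\subset B_{2\ell}\subset B_{3\ell}$ of the indicated radii. Let $\mathcal A$ be the event that $\mathcal L$ occurs and that $B_{3\ell}\setminus B_{2\ell}$ contains an open circuit around $B_{2\ell}$ connected to $\gamma^+(\xi)$.

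We have $\phi^A(\mathcal A)\ge c$. Indeed, divide $Q$ into horizontal bands, and also into vertical bands, of widths between $\ell$ and $2\ell$. Lengthwise open crossings of all these bands form a connected grid, which meets both $\gamma^+(\xi)$ and any such circuit. The bound follows from (i) and FKG.

Let $\mathcal F$ record whether $\mathcal A$ occurs and, if so, the outermost such circuit and the edges outside it. The event $\mathcal A$ does not depend on the edges inside this circuit. On $\mathcal A$, therefore, $T$ is an $\mathcal F$-measurable term plus the number $\Xi$ of interior vertices connected to the circuit, and the interior has the wired law.

Put $m_\ell=\ell^{15/8}$ and work conditionally on $\mathcal F$. Equation~\eqref{eq:sub} gives $\Var\Xi\le Cm_\ell^2$. Let $O$ be the event that $B_\ell$ is connected to the circuit, and let $\Xi_0$ be the part of $\Xi$ in $B_\ell$. By FKG, (i) and (ii),
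\[
\E|\Xi-\E\Xi|\ge\Cov(\Xi,1_O)\ge\Cov(\Xi_0,1_O)=\Pp(O^c)\,\E\Xi_0\ge cm_\ell .
\]
For an independent copy $\Xi'$, the Paley-Zygmund and Chebyshev inequalities now give constants $c_1$ and $C_1\ge1$ with $\Pp(c_1m_\ell\le|\Xi-\Xi'|\le C_1m_\ell)\ge c$.

If $|t|\le\pi/C_1$, choose the largest permitted $\ell$ with $C_1m_\ell|t|\le\pi$. Then $m_\ell|t|\ge c$. If $|t|>\pi/C_1$, choose $\ell=1$. Then $\Pp(|\Xi-\Xi'|=1)\ge c$, as one sees by opening all interior edges, or all except those at the center. In both cases $1-\cos t(\Xi-\Xi')\ge c$ with probability at least $c$. By Chebyshev's inequality we may also require $\Xi,\Xi'\ge\E\Xi-Cm_\ell$.

Write $\bar T=\E[T|\mathcal F]$, $g_0=\E[e^{\theta T}|\mathcal F]$ and $g_t=|\E[e^{(\theta+it)T}|\mathcal F]|$. With $T'$ the copy of $T$ built from $\Xi'$, on $\mathcal A$ we have
\[
g_0^2-g_t^2=\E\big[e^{\theta(T+T')}\big(1-\cos t(\Xi-\Xi')\big)\,\big|\,\mathcal F\big]\ge ce^{2\theta\bar T}.
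\]
Equation~\eqref{eq:sub} gives $g_0\le Ce^{\theta\bar T}$, so $g_0-g_t\ge ce^{\theta\bar T}$. Finally, $\|\bar T\|_2\le Cm$, so $\bar T\ge-Cm$ on a part of $\mathcal A$ of probability at least $c$. This proves Eq.~\eqref{eq:loss}, and hence Eq.~\eqref{eq:cramer}.

\emph{Step 6: Inversion.} Equation~\eqref{eq:cramer} gives $\|P_y\|\le1-c$ for imaginary $y$ with $\delta\le|y|\le\pi m$. By Cauchy's estimate for $dP_y/dy$, a bound of this form persists for $|\operatorname{Re}y|\le2\eta'$, with a small absolute $\eta'>0$. Combining this with Eqs.~\eqref{eq:G} and~\eqref{eq:pole}, we obtain
\[
\mathcal G(h)=\frac{B}{m(1-e^{h-\theta})}+\mathcal E(h),\qquad B\asymp1,
\]
where $\mathcal E$ is analytic and uniformly bounded for $|\operatorname{Re}h-\theta|<2\eta'/m$. With $\kappa_0=B/[m(e^\theta-1)]\asymp1$, Fourier inversion on the line $h=\theta+\eta'/m+it$ gives
\[
\sum_{s'>s}n(s')-\kappa_0e^{-\theta s}=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\mathcal E(h)e^{-hs}}{e^h-1}\,dt .
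\]

On this line, $|e^h-1|\ge c(m^{-1}+|t|)$. Average the identity over $q\le m+1$ consecutive integers, starting or ending at $s$. The averaged right-hand side has modulus at most
\[
\frac Cq\,e^{-(\theta+\eta'/m)s}\int_{-\pi}^{\pi}\frac{dt}{(m^{-1}+|t|)^2}\le\frac{Cm}q\,e^{-(\theta+\eta'/m)s}.
\]
The tail sum is monotone, so it lies between its two averages. Averaging changes the main term by a factor $1+O((q-1)/m)$. Choosing $q=\lceil me^{-\eta's/(2m)}\rceil$ yields
\[
\sum_{s'>s}n(s')=\kappa_0e^{-\theta s}\big[1+O(e^{-\eta's/(2m)})\big].
\]

It remains to count the clusters without markers that start in cell $0$, end in cell $k$, and have size greater than $s\ge m$. For $k\le3$, Eq.~\eqref{eq:cosh} bounds their mean number by $C/(\cosh(h_1s)-1)\le Ce^{-h_1s}$.

For $k\ge4$, the existence of such a cluster implies $H\cap\mathcal B$. Their total size is at most $R+Y$, where $R$ now counts the vertices of cells $0,1,k-1,k$ connected to a boundary column of their cell. Wiring those columns shows, by (ii) and Eq.~\eqref{eq:sub}, that $R$ meets the hypothesis of Eq.~\eqref{eq:gap}. The number of these clusters is at most $s^{-1}(R+Y)1_{R+Y>s}\le Ce^{h_1(R+Y-s)}$. Summing Eq.~\eqref{eq:gap} over $k$ again gives $Ce^{-h_1s}$.

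Since $h_1\ge\theta+\eta/m$, these clusters affect only the error term. By stationarity, the density of clusters per cell is the same whether they are indexed by their first marker or by their leftmost column. The lemma follows with $\kappa=\kappa_0/4$. \eop

\subsection{Proof of Theorem~\ref{th:2}}

We may assume that $r$ is large. First let $s$ satisfy $u\equiv\kappa re^{-\theta s}\le r^{1/10}$. Then $s\ge cm\ln r$, and Lemma~\ref{l:tail} gives $rN(s)=u[1+O(r^{-c})]$.

Put $g=\lceil\ln^2r\rceil$, and call a cluster \emph{short} if it spans at most $gL$ columns. All clusters of the finite lattice are short except with probability $O(re^{-cg})$. Errors of this size are smaller than every power of $r$, and we omit them. Under $\phi$, an interval of $jL$ columns meets a cluster larger than $s$ with probability at most $(j+g)N(s)$.

Divide the lattice into $O(\sqrt r)$ segments of $\lfloor\sqrt r\rfloor L$ columns. Separate them from each other, and from the ends, by gaps of at least $5gL$ columns, with total gap length $O(g\sqrt r\,L)$. A short cluster larger than $s$ starts in a gap with probability $O(gu/\sqrt r)$. For FBC this follows from domination by $\phi$, and for PBC from (iv).

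Let $E_i$ be the event that a short cluster larger than $s$ starts in segment $i$. By (iv), these events may be replaced by independent events with their $\phi$-probabilities. Equation~\eqref{eq:dist}, with $p=O(u/\sqrt r)$, gives
\[
\phi(E_i)=\lfloor\sqrt r\rfloor N(s)\,[1+O(u/\sqrt r)].
\]
Multiplying the probabilities of the complements, we get $\Pp(S\le s)=e^{-u}+O(r^{-c})$. At the smallest $s$ covered so far, $u\ge cr^{1/10}$, and both distribution functions are $O(r^{-c})$. Monotonicity extends Eq.~\eqref{eq:gumbel} to all $s$.

Equation~\eqref{eq:gumbel} compares $\theta S$ with the variable $\ln(\kappa r)+\Gamma$, rounded up to a multiple of $\theta$. By Eq.~\eqref{eq:polylog} and $b\le Cm$, both have eighth moments bounded by a power of $\ln r$. Truncating at a small power of $r$ shows that their first four moments agree up to $O(r^{-c})$. Removing the rounding changes the mean by $O(\theta)$, and the variance of the square by $O(\theta\ln^2r)$.

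The second, third and fourth cumulants of $\Gamma$ are $\pi^2/6$, $2\zeta(3)$ and $\pi^4/15$. Hence $[\ln(\kappa r)+\Gamma]^2$ has mean $\mu^2+\pi^2/6$ and variance $\frac23\pi^2\mu^2+8\zeta(3)\mu+\frac{11}{90}\pi^4$. Substituting these in Eq.~\eqref{eq:U} gives Eq.~\eqref{eq:US}. \eop

\section{Conclusions}
\label{sec:4}

The splitting observed in Ref.~\cite{MFG} is a property of all long Ising ferromagnets. Once the length is measured in domain-wall units, the limiting cumulants tend to $0$ and $2/3$, and the amplitude exponents are $1/2$ and $1$. This holds for any lattice cross-section, dimension and temperature, with free or periodic ends. On critical square lattices the largest cluster follows a Gumbel law and grows as $L^{15/8}\ln r$. The reported limits below $2/3$ and the exponent $0.816$ are thus effective values for the simulated range.

Some questions remain open. We have proved $U_S>U_M$ only at large aspect ratio, and the two-spin example shows that a proof at moderate $r$ must use the geometry. We have not evaluated $\theta m$ or $\kappa$. Finally, Theorem~\ref{th:1} does not determine how the domain-wall length grows with the width in three or more dimensions, which is needed there to convert $x$ into the geometric aspect ratio.

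\end{document}
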